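\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ev}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\Normal}{\operatorname{Normal}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Ginibre characteristic polynomials and a positive submartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krishnapur and Vir\'ag that the characteristic polynomial of a Ginibre matrix, divided by a random constant, converges to a mixture of Gaussian analytic functions. With a suitable constant, the conditional covariance of the polynomial is a submartingale in the cone of positive definite kernels. The theorem then follows from one second moment bound and Doob's convergence theorem for real-valued submartingales. Real and complex matrices are treated together.
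\end{abstract}

\section{Introduction}

Eigenvalues of random matrices and zeros of random power series are two basic sources of repelling points in the plane.

Let $G_n$ be the $n\times n$ matrix with independent standard complex Gaussian entries. As $n\to\infty$, its eigenvalues converge to the {\bf infinite Ginibre ensemble} \cite{ginibre}. A {\bf Gaussian analytic function}, or {\bf GAF}, is a random analytic function whose values form a centered complex Gaussian field; see \cite{hkpv}. The zeros of the GAF with covariance $e^{z\bar w}$ resemble Ginibre points at short distances, but the two processes fluctuate differently on large scales \cite{RV,ST}.

Krishnapur and Vir\'ag \cite{KV} explained this by finding the limit of $Q_n(z)=\det(z-G_n)$. Our purpose is to give a simpler proof of their theorem. Spaces of entire functions carry the topology of locally uniform convergence. As usual, a kernel $K$ is called positive definite if all the matrices $(K(z_j,z_k))_{j,k}$ are positive semidefinite.

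\begin{theorem}[Krishnapur and Vir\'ag]\label{t:complex}
There are positive random variables $A_n$, each a function of $G_n$, such that $Q_n/A_n$ converges in distribution to a random entire function $Q$. Jointly with $Q$ one can define a random Hermitian positive definite kernel $K(z,w)$, entire in $(z,\bar w)$, such that conditionally on $K$ the function $Q$ is a GAF with covariance $K$. Almost surely $K(0,0)>0$, and so $Q(0)\ne0$.
\end{theorem}

The last assertion excludes the trivial limit $Q=0$ and lets us pass to the zeros.

\begin{corollary}\label{c:zeros}
The zeros of $Q$ form the infinite Ginibre ensemble. In particular, this ensemble is a mixture of zero processes of GAFs.
\end{corollary}

\medskip
{\bf Real entries.} The same proof gives the real version of the theorem, which is also from \cite{KV}.

\begin{theorem}[Krishnapur and Vir\'ag]\label{t:real}
If $G_n$ has independent $N(0,1)$ entries, then Theorem~\ref{t:complex} holds with one change. Conditionally on $K$, the real and imaginary parts of $Q$ are jointly Gaussian and centered, with
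\[
\ev[Q(z)\overline{Q(w)}\mid K]=K(z,w),\qquad
\ev[Q(z)Q(w)\mid K]=K(z,\bar w).
\]
The second kernel is entire in $(z,w)$.
\end{theorem}

\noindent{\bf Notation.} Put $\beta=1$ in the real case and $\beta=2$ in the complex case. In both cases a standard Gaussian $g$ has $\ev|g|^2=1$. For a kernel $L$, set $\hat L(z,w)=L(z,\bar w)$ if $\beta=1$, and $\hat L=0$ if $\beta=2$. Then $\Normal[m,L]$ denotes the law of $m+Y$, where $Y$ has centered, jointly Gaussian real and imaginary parts, and
\[
\ev[Y(z)\overline{Y(w)}]=L(z,w),\qquad \ev[Y(z)Y(w)]=\hat L(z,w).
\]
We write $f\otimes\bar f$ for the kernel $f(z)\overline{f(w)}$.

\bigskip
{\bf A submartingale of kernels.} We start, as in \cite{KV}, from a Hessenberg form of $G_n$. There each characteristic polynomial is Gaussian given the earlier rows, and the covariances evolve like P\'olya's urn. The difficulty is to prove that these covariances converge. Krishnapur and Vir\'ag regard them as vectors in a Hilbert space and develop a convergence theorem for perturbed urns in that space. Its proof uses $L^2$ estimates for vector-valued martingales. Applying it requires fourth moment estimates for the polynomials, and a product of two Hilbert spaces in the real case.

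We use the sign of the perturbation instead. With our choice of $A_n$, the conditional mean $m_n$ and covariance $K_n$ of $Q_n/A_n$ satisfy the exact identity
\[
\ev[K_{n+1}\mid\F_n]=K_n+q_n\,m_n\otimes\bar m_n
\]
with constants $q_n>0$. Every quadratic form in $K_n$ is therefore a nonnegative real submartingale, and it converges as soon as its mean is bounded. That bound takes a few lines, and it also gives tightness and shows that $m_n\to0$. The urn theorem, the Hilbert spaces and the fourth moments of the polynomials are no longer needed.

\bigskip
{\bf Earlier work.} The Hessenberg model, the conditional Gaussian structure and the urn analogy are due to \cite{KV}, and the reduction follows Trotter \cite{trotter}. We prove below everything that we use from these papers. Garelli, Leisen, Pratelli and Rigo \cite{GLPR} study related finite-dimensional urns, in which each Gaussian vector is drawn using the sample mean and covariance of the previous ones. Our moment bound is in the spirit of Robbins and Siegmund \cite{RS}, and the tightness argument is standard; see Shirai \cite{shirai}. Vianna \cite{vianna} recently obtained an entire function with Ginibre zeros as a limit for a different model, a pencil of two independent random matrices, using the hard-edge theory of singular values. We know of no earlier proof of Theorems~\ref{t:complex} and~\ref{t:real} other than the one in \cite{KV}.

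\section{The recursion for the covariance kernel}

Consider the infinite matrix with independent entries
\[
H=\begin{pmatrix}
g_{11}&b_1&0&0&\cdots\\
g_{21}&g_{22}&b_2&0&\cdots\\
g_{31}&g_{32}&g_{33}&b_3&\\
\vdots&&&\ddots&\ddots
\end{pmatrix}.
\]
The $g_{kj}$ are standard Gaussians, and $b_k$ is distributed as the length of a vector of $k$ independent standard Gaussians. Let $H_n$ be the top left $n\times n$ corner of $H$. When $\beta=1$, ``unitary'' means real orthogonal.

\begin{lemma}\label{l:hess}
There is a unitary matrix $U_n$, a measurable function of $G_n$, such that $U_ne_n=e_n$ and $U_nG_nU_n^*$ has the law of $H_n$.
\end{lemma}

\begin{proof}
Take $U_1=1$. For the induction step write
$G_{n+1}=\left(\begin{smallmatrix}G&c\\ r&g\end{smallmatrix}\right)$,
with $G$ of size $n\times n$. Choose a unitary $V$, measurably in $c$, with $Vc=|c|e_n$. By unitary invariance, $VGV^*$ has the law of $G_n$ and is independent of $c$. Let $U$ be the matrix that the induction hypothesis assigns to $VGV^*$, and put $W=UV$ and $U_{n+1}=W\oplus1$. Then
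\[
U_{n+1}G_{n+1}U_{n+1}^*=
\begin{pmatrix}WGW^*&|c|e_n\\ rW^*&g\end{pmatrix}.
\]
The block $WGW^*$ has the law of $H_n$ and is independent of $c$. Since $W$ is a function of $(G,c)$, the last row is a standard Gaussian vector independent of $(G,c)$.
\end{proof}

Our normalizing constant is
\[
A_n=\prod_{j=1}^{n-1}\sqrt{1+b_j^2}.
\]
Reading the $b_j$ off $U_nG_nU_n^*$ makes it a function of $G_n$. The theorems concern only the law of $Q_n/A_n$, so from now on we take $Q_n(z)=\det(z-H_n)$ and $Q_0=1$.

Delete row $n$ and column $j$ from $z-H_n$. What remains is block triangular. One diagonal block is $z-H_{j-1}$, and the other is triangular with diagonal $-b_j,\dots,-b_{n-1}$. Hence the cofactors of the last row are
\[
C_{nj}=b_j\cdots b_{n-1}\,Q_{j-1},\qquad 1\le j\le n,
\]
with $C_{nn}=Q_{n-1}$, and expansion along that row gives
\begin{equation}\label{e:expand}
Q_n(z)=zC_{nn}(z)-\sum_{j=1}^n g_{nj}C_{nj}(z).
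\end{equation}
Define
\begin{equation}\label{e:def}
X_n=\frac{Q_n}{A_n},\qquad
m_n(z)=\frac{zC_{nn}(z)}{A_n},\qquad
K_n=\frac1{A_n^2}\sum_{j=1}^n C_{nj}\otimes\bar C_{nj}.
\end{equation}
Since $A_n\ge1$, the values of these functions have finite moments of all orders.

Let $\F_n$ be the $\sigma$-field of the first $n-1$ rows of $H$. It determines $A_n$ and the $C_{nj}$, and it is independent of row $n$. When $\beta=1$ the $C_{nj}$ have real coefficients. So for both values of $\beta$, equation \eqref{e:expand} says that
\begin{equation}\label{e:gauss}
X_n\sim\Normal[m_n,K_n]\qquad\text{given }\F_n.
\end{equation}
We have $C_{n+1,j}=b_nC_{nj}$ for $j\le n$, and $C_{n+1,n+1}=Q_n$. With $p_n=1/(1+b_n^2)$, this gives
\begin{equation}\label{e:rec}
K_{n+1}=(1-p_n)K_n+p_n\,X_n\otimes\bar X_n,\qquad
m_{n+1}(z)=\sqrt{p_n}\,zX_n(z),
\end{equation}
starting from $K_1=1$ and $m_1(z)=z$. The weight $p_n$ lies in $(0,1)$ and is independent of $\F_n$ and $X_n$ taken together. The only other property of the weights that we need is
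\begin{equation}\label{e:sum}
\sum_n\ev p_n^2<\infty.
\end{equation}
Indeed, $b_n^2$ is a Gamma variable with shape $n\beta/2$ and rate $\beta/2$, so for $n\ge5$ we have
$\ev p_n^2\le\ev b_n^{-4}=(n-2/\beta)^{-1}(n-4/\beta)^{-1}$.

\section{The covariance kernel as a submartingale}

The following lemma is the main step.

\begin{lemma}\label{l:main}
The functions in \eqref{e:def} have the following properties.
\begin{enumerate}
\item[(i)] $\ev K_n(z,z)$ and $\ev|X_n(z)|^2$ are bounded uniformly in $n$ and in $z$ in any compact set.
\item[(ii)] $\ev|m_n(z)|^2\to0$ for each $z$.
\item[(iii)] For each $z$ and $w$, the sequence $K_n(z,w)$ converges almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q_n=\ev p_n$. Then $s=\sum_nq_n^2$ is finite by \eqref{e:sum}. By \eqref{e:gauss}, the conditional mean of $X_n\otimes\bar X_n$ given $\F_n$ is $K_n+m_n\otimes\bar m_n$. So \eqref{e:rec} yields
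\begin{equation}\label{e:sub}
\ev[K_{n+1}\mid\F_n]=K_n+q_n\,m_n\otimes\bar m_n.
\end{equation}

Fix $z$, and write $t=|z|^2$ and $k_n=\ev K_n(z,z)$. By \eqref{e:sub}, the sequence $k_n$ is nondecreasing and $k_2\le1+t$. Keeping only the term $j=n$ of the sum in \eqref{e:def} shows that $|m_n(z)|^2\le tK_n(z,z)$. Using this, and then \eqref{e:rec}, we get
\begin{align}
\ev|X_n(z)|^2&=k_n+\ev|m_n(z)|^2\le(1+t)k_n,\label{e:X}\\
\ev|m_{n+1}(z)|^2&=tq_n\,\ev|X_n(z)|^2\le t(1+t)q_nk_n.\label{e:m}
\end{align}
Substituting \eqref{e:m} into \eqref{e:sub} and using $k_n\le k_{n+1}$ gives
\[
k_{n+2}\le\bigl(1+t(1+t)q_nq_{n+1}\bigr)k_{n+1}.
\]
Since $\sum_nq_nq_{n+1}\le s$, it follows that $k_n\le(1+t)e^{st(1+t)}$ for all $n$. Now \eqref{e:X} gives (i), and \eqref{e:m} gives (ii) because $q_n\to0$.

For (iii), let $c\in\{0,1,i\}$ and consider
\[
S_n=K_n(z,z)+2\Re\bigl(\bar cK_n(z,w)\bigr)+|c|^2K_n(w,w).
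\]
As $K_n$ is positive definite, $0\le S_n\le2K_n(z,z)+2K_n(w,w)$. By \eqref{e:sub},
\[
\ev[S_{n+1}\mid\F_n]=S_n+q_n|m_n(z)+c\,m_n(w)|^2\ge S_n.
\]
Thus $S_n$ is a nonnegative submartingale with bounded means. By Doob's theorem it has a finite limit almost surely. The case $c=0$ proves (iii) on the diagonal. The cases $c=1$ and $c=i$ then give the real and imaginary parts of $K_n(z,w)$.
\end{proof}

\section{The limit for real and complex Ginibre matrices}

\begin{proof}[Proof of Theorems \ref{t:complex} and \ref{t:real}]
We show that the pairs $(X_n,K_n)$ converge in distribution, where $K_n$ is regarded as an entire function of $(z,\bar w)$.

\medskip\noindent{\it Tightness.}
Let $D_r=\{|z|\le r\}$. For $f$ entire on $\CC^d$, the mean value property gives
$\sup_{D_r^d}|f|\le\pi^{-d}\int_{D_{r+1}^d}|f|$.
Also $2|K_n(z,w)|\le K_n(z,z)+K_n(w,w)$. So by Lemma~\ref{l:main}(i) there are constants $c_r$ such that
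\[
\ev\Bigl[\sup_{D_r}|X_n|+\sup_{D_r^2}|K_n|\Bigr]\le c_r
\qquad\text{for all }n.
\]
By Markov's inequality, with probability at least $1-\varepsilon$ the quantity in brackets is at most $2^rc_r/\varepsilon$ for all $r=1,2,\dots$. By Montel's theorem these bounds define a compact set of pairs. Hence $(X_n,K_n)$ is tight.

\medskip\noindent{\it The limit is conditionally Gaussian.}
Let $(Q,K)$ be a limit in distribution along a subsequence. The kernel $K$ is Hermitian and positive definite, since these conditions are closed. Let $\ell(f)=\Re\sum_ja_jf(z_j)$ be a finite sum with $a_j,z_j\in\CC$. Under $\Normal[0,L]$, the functional $\ell$ is a centered real Gaussian with variance
\[
V(L)=\frac12\Re\sum_{j,k}\bigl(a_j\bar a_kL(z_j,z_k)+a_ja_k\hat L(z_j,z_k)\bigr).
\]
So for every bounded continuous function $\varphi$ of the kernel, \eqref{e:gauss} gives
\[
\ev\bigl[\varphi(K_n)\,e^{i\ell(X_n)-i\ell(m_n)}\bigr]
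=\ev\bigl[\varphi(K_n)\,e^{-V(K_n)/2}\bigr].
\]
Here $V$ is continuous, $V(K_n)\ge0$, and $\ell(m_n)\to0$ in probability by Lemma~\ref{l:main}(ii). We may therefore pass to the limit along the subsequence. Since $\varphi$ is arbitrary, we obtain
\[
\ev\bigl[e^{i\ell(Q)}\mid K\bigr]=e^{-V(K)/2}.
\]
For a regular conditional law of $Q$ given $K$, this holds almost surely for all $\ell$ with $a_j,z_j\in\mathbb Q+i\mathbb Q$ at once, and then for all $\ell$ by continuity. Thus $Q\sim\Normal[0,K]$ given $K$.

\medskip\noindent{\it The limit is unique.}
By Lemma~\ref{l:main}(iii), the finite-dimensional distributions of $K$ do not depend on the subsequence. They determine the law of $K$, and hence, by the previous step, the law of $(Q,K)$. By Prokhorov's theorem the whole sequence $(X_n,K_n)$ converges in distribution to $(Q,K)$.

\medskip\noindent{\it The limit is not zero.}
By \eqref{e:rec} we have $K_n(0,0)>0$ and $m_n(0)=0$. So $\xi_n=X_n(0)/\sqrt{K_n(0,0)}$ is a standard Gaussian independent of $\F_n$, and
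\[
K_{n+1}(0,0)=\prod_{j=1}^n(1+\eta_j),\qquad
\eta_j=p_j(|\xi_j|^2-1)>-1.
\]
Each $\eta_j$ is $\F_{j+1}$-measurable and independent of $\F_j$, so the $\eta_j$ are independent. They are centered, and their variances $(2/\beta)\ev p_j^2$ are summable by \eqref{e:sum}. Hence $\sum\eta_j$ and $\sum\eta_j^2$ converge almost surely, and the product has a positive limit. This limit has the law of $K(0,0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:zeros}]
By Hurwitz's theorem, the map from an entire function to the counting measure of its zeros is continuous, in the vague topology, at every function that is not identically zero. Since $Q(0)\ne0$ almost surely, the eigenvalues of $G_n$ converge in distribution to the zeros of $Q$. Their limit is by definition the infinite Ginibre ensemble.
\end{proof}

\begin{remark}
One can also normalize without reference to the Hessenberg form. Let $B_n$ consist of the first $n-1$ rows of $G_n$. Since $U_n$ fixes $e_n$, conjugation by $U_n$ does not change $\det(B_nB_n^*)$. By the Cauchy--Binet formula, this determinant equals $\sum_j|C_{nj}(0)|^2=A_n^2K_n(0,0)$. We proved that $(X_n,K_n)$ converges jointly and that $K(0,0)>0$. So both theorems also hold with $A_n$ replaced by $\sqrt{\det(B_nB_n^*)}$, the volume spanned by those rows. The limiting kernel is then $K/K(0,0)$.
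\end{remark}

\end{document}
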